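\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\let\eps\varepsilon
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Small value estimates for even zeta values]{Optimal small value estimates\\ for $\pi$ and even zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on a finite set made of long arithmetic progressions with difference $\pi$, an integer polynomial cannot be essentially smaller than the box principle predicts. The estimate is effective and its exponent is asymptotically best possible. It gives asymptotically optimal exponents for systems of values of polynomials in $\zeta(4)$, or in any other even zeta value.
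\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Since the work of Ap\'ery \cite{Ap}, quantitative results on zeta values have come from explicit rational approximations. The permutation groups of Rhin and Viola \cite{RV} and the well-poised series of \cite{BR,Zu} led to the bound $\mu(\zeta(4))\le12.5108\dots$ of Marcovecchio and Zudilin \cite{MZ} for the irrationality exponent of $\zeta(4)$. Hankel determinants, brought to the fore by Fauzan's proof \cite{Fa} that $\zeta(5)$ is irrational, lower some of the records; for example, $\mu(\zeta(2))<4.533$ is reported in \cite{Da}. All these exponents should be equal to $2$. For $\pi$ itself this was recently proved in \cite{OAI}, but we know of no effective form of that theorem and of no analogue for higher powers of $\pi$.

For even zeta values, the conjecture is part of a wider expectation: polynomials in $\pi$ should be no smaller than Dirichlet's box principle forces them to be. Write $\|P\|$ for the largest modulus of the coefficients of a polynomial $P$. For $P\in\Z[x]$ of degree $d$ the box principle suggests that $|P(\pi)|$ is never much below $\|P\|^{-d}$. What is known, after Mahler \cite{Ma} and Fel'dman \cite{Fe}, is the lower bound $\|P\|^{-Cd\log d}$ for $d\ge2$ and large $\|P\|$. Later work, such as \cite{Wa}, has made $C$ explicit without removing the logarithm.

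Our goal is to confirm the expectation, effectively and with the right constant, when the polynomial is evaluated at sufficiently many points. Let $\Xi$ be a set of $R\ge1$ complex numbers, and let $B$ be the number of $\xi\in\Xi$ for which $\xi+\pi\notin\Xi$. Thus $\Xi$ is a disjoint union of $B$ arithmetic progressions with difference $\pi$. Nothing is assumed about their initial terms. For a nonzero polynomial $P$ with algebraic coefficients, denote by $h(P)$ the absolute logarithmic Weil height of the projective point formed by the coefficients. Our result is the following.

\medskip
\emph{Let $0<\eps\le1$, and let the integers $d\ge2$ and $\kappa\ge1$ satisfy}
\begin{equation}
R\le d \quad\text{\emph{and}}\quad R^2\ge2\cdot10^5\,\eps^{-5}\kappa B\,d\log d.
\label{hyp}
\end{equation}
\emph{There is an effectively computable $c=c(\Xi,d,\kappa,\eps)>0$ such that}
\begin{equation}
\max_{\xi\in\Xi}|P(\xi)|\ge c\,\|P\|\exp\Bigl(-(1+\eps)\frac{\kappa d}R\,h(P)\Bigr)
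\label{main}
\end{equation}
\emph{for every nonzero $P\in\C[x]$ of degree at most $d$ whose coefficients lie in an extension of $\Q(i)$ of degree at most $\kappa$. In particular, if \eqref{hyp} holds with $\kappa=1$, every nonzero $P\in\Z[x]$ of degree at most $d$ satisfies}
\begin{equation}
\max_{\xi\in\Xi}|P(\xi)|\ge c\,\|P\|^{1-(1+\eps)d/R}.
\label{mainZ}
\end{equation}

\medskip
When $\Xi$ is stable under complex conjugation, the box principle shows that $(1+\eps)d/R$ in \eqref{mainZ} cannot be replaced by any number below $(d+1)/R$. So the true exponent is determined asymptotically. For a single real progression this happens as soon as $R/\sqrt{d\log d}\to\infty$.

For $\zeta(4)$ the result takes this form. If $r\ge1$ and $n$ are integers with $r^2+r\le n$ and $r^3\ge2\cdot10^5\eps^{-5}n\log n$, then every nonzero $A\in\Z[x]$ of degree at most $n$ satisfies
\begin{equation}
\max_{\substack{1\le a\le r\\0\le b\le r}}\bigl|A\bigl((a+bi)^4\zeta(4)\bigr)\bigr|
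\ge c(n,\eps)\,\|A\|^{1-(1+\eps)n/(r^2+r)},
\label{z4}
\end{equation}
while the exponent $1-(n+1)/(r^2+r)$ is attained infinitely often.

We should be clear about what is not achieved. The same inequality for $n=1$ and the single point $\zeta(4)$ would say that $\mu(\zeta(4))=2$. That case is excluded by \eqref{hyp}, and we do not improve the numerical bound of \cite{MZ}. For approximation of the single number $\pi$ by algebraic numbers, \eqref{main} recovers the order $d\log d$ of Fel'dman's exponent and no more.

The ingredients are classical. The auxiliary functions are the polynomials in $z$ and $e^z$ used by Mahler and Fel'dman. They are arranged in an interpolation determinant in the manner of Laurent \cite{La}, and its non-vanishing follows from a Wronskian argument of Siegel--Shidlovskii type \cite{Sh}. The moderate growth of the denominators in powers of a logarithm goes back to Fel'dman; a bound of this kind is also central in Fischler's work \cite{Fi} on odd zeta values. Small values along arithmetic progressions were studied for a general transcendental difference by Roy \cite{Ro}, whose results concern sequences of polynomials rather than individual ones. The new point here is that the algebraic conditions are imposed only once, modulo $P$, and periodicity then makes them act along the whole of $\Xi$. Counting the resulting dependencies with almost no loss gives the sharp constant.

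We set up the determinants in Section~\ref{sec:det} and prove their non-vanishing in Section~\ref{sec:zero}. Section~\ref{sec:per} bounds them from above and Section~\ref{sec:arith} from below. The two bounds are compared in Section~\ref{sec:end}, and Section~\ref{sec:ex} treats $\zeta(4)$ and the other even zeta values. The proof is written as one continuous argument, with numbered displays for the facts needed later.

\section{Logarithmic determinants}
\label{sec:det}

It is convenient to work with the period $\omega=2\pi i$. Replace $\Xi$ by $2i\,\Xi$ and $P(x)$ by $x^{d-\deg P}P(x/(2i))$. This increases $h(P)$ by at most $d\log2$, and increases the quantity
$$
\eta=\frac1{\|P\|}\max_{\xi\in\Xi}|P(\xi)|
$$
by at most a constant factor. From now until the end of Section~\ref{sec:end}, therefore, $P$ has degree exactly $d$ and $\Xi$ is a disjoint union of $B$ progressions with difference $\omega$. We have to show that $\eta\ne0$ and
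\begin{equation}
\log\frac1\eta\le(1+\eps)\frac{\kappa d}R\,h(P)+O(1).
\label{goal}
\end{equation}
Throughout the proof, the estimates written with $O$ and $o$ are effective and depend only on $\Xi,d,\kappa,\eps$, never on $P$.

Put
$$
\delta=\frac\eps8,\qquad m=\lceil\delta d\rceil,\qquad N=d+m,\qquad \lambda=\frac{\delta^2m^2R}{2NB}.
$$
From \eqref{hyp} we get $d\ge R^2/d>10^5/\eps$. Hence
\begin{equation}
N\le(1+2\delta)d,\qquad \frac mN\ge\frac{8\delta}9,\qquad 1+\log N\le1.2\log d.
\label{par1}
\end{equation}
Using \eqref{hyp} once more,
$$
\delta R\lambda=\frac{\delta^3N}2\Bigl(\frac mN\Bigr)^2\frac{R^2}B
\ge\frac{32}{81}\cdot\frac{2\cdot10^5}{8^5}\,\kappa dN\log d
\ge2.4\,\kappa dN\log d.
$$
Together with $R\le d$ this gives
\begin{equation}
\delta R\lambda\ge2\kappa dN(1+\log N)
\qquad\text{and}\qquad \lambda\ge2N.
\label{par2}
\end{equation}

Now let $n$ be a large integer, and set
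$$
T=Nn,\qquad L=d(n-1).
$$
Denote by $\cM$ the space of polynomials in $x$ of degree less than $N$ with coefficients in $\C[t]/(t^T)$. We use the basis $x^at^s$, where $0\le a<N$ and $0\le s<T$, and declare it orthonormal. Consider two families of elements of $\cM$:
\begin{alignat}{2}
&\bigl(x+\log(1+t)\bigr)^b\,t^l &\qquad&\text{for } 0\le b<N,\ 0\le l<L,
\label{col1}\\
&x^bP(x)\,t^l &&\text{for } 0\le b<m,\ 0\le l<T.
\label{col2}
\end{alignat}
Their coordinate vectors are the columns of a matrix with $NT$ rows and
$$
NL+mT=NT-Nd
$$
columns. A linear combination of the elements \eqref{col1} is the reduction modulo $t^T$ of $\Phi(x+\log(1+t),1+t)$, where
\begin{equation}
\Phi(X,Y)=\sum_{b=0}^{N-1}\sum_{l=0}^{L-1}c_{b,l}X^b(Y-1)^l.
\label{Phi}
\end{equation}

\section{Non-vanishing}
\label{sec:zero}

We claim that the columns are linearly independent. Those in \eqref{col2} clearly are. A nontrivial relation would therefore give a nonzero polynomial \eqref{Phi} such that $\Phi(x+\log(1+t),1+t)$ is divisible by $P(x)$ modulo $t^T$.

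Let $r=1+\deg_X\Phi\le N$, put $z=\log(1+t)$, and expand
$$
\Phi(x+z,e^z)=\sum_{a=0}^{r-1}f_a(z)x^a,
\qquad f_a(z)=\frac1{a!}\frac{\partial^a\Phi}{\partial X^a}(z,e^z).
$$
The polynomials $\partial^a\Phi/\partial X^a$ here are nonzero and have distinct degrees in $X$, and the functions $z$ and $e^z$ are algebraically independent. So $f_0,\dots,f_{r-1}$ are linearly independent over $\C$, and their Wronskian $W(z)$ is not identically zero.

The operator $\mathcal D=\partial/\partial X+Y\,\partial/\partial Y$ increases neither of the partial degrees, and $f_a^{(k)}(z)$ is the coefficient of $x^a$ in $(\mathcal D^k\Phi)(x+z,e^z)$. The substitution $x\mapsto x+z$ has determinant $1$ on polynomials of degree less than $r$. It follows that $W(z)=\Omega(e^z)$, where $\Omega(Y)$ is the determinant formed by the coefficients of $X^a$ in $\mathcal D^k\Phi$ for $0\le a,k<r$. This is a polynomial of degree at most $r(L-1)$, whence
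$$
\ord_{z=0}W\le r(L-1).
$$

On the other hand, reduction modulo $P$ has rank $\min\{r,d\}\ge rd/N$ on polynomials of degree less than $r$. Thus $\min\{r,d\}$ independent constant combinations of $f_0,\dots,f_{r-1}$ vanish at $z=0$ to order at least $T$. Including them in a basis of the span of the $f_a$, we find that
$$
\ord_{z=0}W\ge\min\{r,d\}\,(T-r+1)\ge\frac{rd}N(T-N)=rL.
$$
This contradiction proves the claim. We fix a nonzero minor $\Delta$ of the maximal order $NT-Nd$.

\section{The periodic structure}
\label{sec:per}

Divide the columns \eqref{col2} by $\|P\|$, and regard the resulting matrix as a linear map $\cA\colon\C^{NT-Nd}\to\cM$. Below, $|v|$ is the Hermitian norm of a vector $v$. The entry in row $(a,s)$ and column $(b,l)$ of \eqref{col1} vanishes unless $a\le b$ and $l\le s$, in which case it equals
\begin{equation}
\pm\binom ba\sum_{\substack{k_1,\dots,k_{b-a}\ge1\\k_1+\dots+k_{b-a}=s-l}}\frac1{k_1\dotsb k_{b-a}}.
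\label{entry}
\end{equation}
Its modulus is at most $2^N(1+\log T)^N$. Hence the operator norm of $\cA$ is at most $n^{O(1)}$. We shall find a large subspace on which $\cA$ is exponentially small.

Let $\ev\colon\cM\to(\C[t]/(t^T))^\Xi$ be evaluation at the points $x=\xi\in\Xi$. It is the direct sum of $T$ copies of a fixed map, which is surjective because $R\le N$. Therefore $\ker\ev$ has dimension $(N-R)T$, and
\begin{equation}
|u|=O(|\ev u|)\qquad\text{for } u\perp\ker\ev.
\label{inv}
\end{equation}

Write each of the $B$ progressions as $\vartheta+\omega,\dots,\vartheta+R_\vartheta\,\omega$, so that $\sum_\vartheta R_\vartheta=R$. To a polynomial \eqref{Phi} attach the $B$ entire functions
$$
F_\vartheta(z)=\Phi(\vartheta+z,e^z).
$$
Since $e^\omega=1$, for $\xi=\vartheta+j\omega$ we have
\begin{equation}
\Phi\bigl(\xi+\log(1+t),1+t\bigr)=F_\vartheta\bigl(j\omega+\log(1+t)\bigr).
\label{period}
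\end{equation}
So all the evaluations along one progression are local expansions of a single function. This is where the value of the common difference matters.

Put
$$
U=\lceil\delta mn\rceil,\qquad
J=\Bigl\lfloor\frac{\lambda}{\delta m}\Bigr\rfloor=\Bigl\lfloor\frac{\delta mR}{2NB}\Bigr\rfloor.
$$
Then $L+U\le T$, and $J\ge1$ by \eqref{par2}. Impose on $\Phi$ the $(R+2JB)(L+U)$ linear conditions
\begin{equation}
\ord_{z=j\omega}F_\vartheta\ge L+U
\qquad\text{for all $\vartheta$ and } 1-J\le j\le R_\vartheta+J.
\label{cond}
\end{equation}
Suppose that they hold and that $\sum|c_{b,l}|^2\le1$. Fix $\vartheta$ and $1\le j\le R_\vartheta$, and let $\varrho=(2J+1)\pi$. The function
$$
G(w)=\frac{F_\vartheta(j\omega+w)}{(e^w-1)^L}
$$
is holomorphic for $|w|\le\varrho$ and vanishes to order at least $U$ at $w=k\omega$ for $|k|\le J$.

A point with $|e^w-1|<\frac12$ lies within $\log2$ of $\omega\Z$, whereas the circle $|w|=\varrho$ is at distance $\pi$ from $\omega\Z$. On that circle we thus have $|e^w-1|^{l-L}\le2^L$ for $0\le l<L$, and so $G(w)=O(n2^L)$. By the maximum principle,
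$$
G(w)=O\bigl(n2^L|\beta(w)|^U\bigr)\quad\text{for } |w|\le\varrho,
$$
where $\beta$ is the Blaschke product
$$
\beta(w)=\frac w\varrho\prod_{k=1}^J\frac{(w/\varrho)^2+(2\pi k/\varrho)^2}{1+(w/\varrho)^2(2\pi k/\varrho)^2}.
$$
We estimate $\beta$ using $|(\alpha+y)/(1+\alpha y)|\le|\alpha|+y$ for $|\alpha|\le1$ and $0\le y<1$, the product formula for $\sinh$, and $J!\le eJ^{J+1/2}e^{-J}$. For $|w|\le\log2$ these give
$$
|\beta(w)|\le\frac{2\sinh(|w|/2)}\varrho\cdot\frac{J!^2}{(J+\frac12)^{2J}}
\le\frac{e^2}{2\sqrt2\,\pi}\,e^{-2J}<e^{-2J}.
$$
On the circle $|t|=\frac12$ we have $|\log(1+t)|\le\log2$. The function \eqref{period}, which equals $t^LG(\log(1+t))$, is therefore $O(ne^{-2JU})$ there. By Cauchy's inequality its first $T$ Taylor coefficients are $O(n2^Te^{-2JU})$. This is $O(ne^{-\lambda n})$, because \eqref{par2} gives
$$
2JU-T\log2\ge(2\lambda-2\delta m-N)n\ge\lambda n.
$$

Assume from now on that
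\begin{equation}
\eta\le e^{-\lambda n}.
\label{small}
\end{equation}
Then $\ev$ also sends each normalised column \eqref{col2} to a vector of norm $O(e^{-\lambda n})$. Let $V$ be the space of those $v\in\C^{NT-Nd}$ whose coordinates $c_{b,l}$ satisfy \eqref{cond} and for which $\cA v\perp\ker\ev$. By \eqref{inv},
$$
|\cA v|\le n^{O(1)}e^{-\lambda n}|v|\qquad\text{for } v\in V.
$$
Since $T-L-U\ge(1-\delta)mn$ and $2JB(L+U)\le2JBT\le\delta mRn$, we have
\begin{align*}
\dim V&\ge NT-Nd-(N-R)T-(R+2JB)(L+U)\\
&=R(T-L-U)-2JB(L+U)-Nd\\
&\ge(1-2\delta)mRn-Nd.
\end{align*}

Extend an orthonormal basis of $V$ to one of the whole space. This unitary change of columns preserves the modulus of every maximal minor. There are $O(n)$ columns, so Hadamard's inequality shows that, under \eqref{small},
\begin{equation}
\log\frac{|\Delta|}{\|P\|^{mT}}\le-(1-2\delta)mR\lambda n^2+O(n\log n).
\label{upper}
\end{equation}

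\section{Arithmetic of the determinants}
\label{sec:arith}

The minor $\Delta$ is a homogeneous polynomial of degree $mT$ in the coefficients of $P$, with rational coefficients. We bound their common denominator.

For a prime $p$ and $1\le k<T$ we have both $\ord_pk\le k/p$ and $\ord_pk\le\log T/\log p$. The $p$-adic order of the entry \eqref{entry} is consequently at least
$$
-\min\Bigl\{\frac{s-l}p,\ \frac{N\log T}{\log p}\Bigr\},
$$
and it is nonnegative when $p>T$.

Consider a nonzero term in the expansion of $\Delta$ as a sum over permutations. In it, each column $(b,l)$ of \eqref{col2} is paired with a row having $s=l$. So the sum of the differences $s-l$ over the columns \eqref{col1} equals the sum of $s$ over the selected rows minus the sum of $l$ over all columns. It is at most
$$
\Sigma=N\binom T2-N\binom L2-m\binom T2=\frac12dmNn^2+O(n).
$$
The term contains $NL$ entries of the form \eqref{entry}. Hence $Q\Delta$ has integer coefficients, where
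$$
Q=\prod_{p\le n/N}p^{\lfloor N^2L\log T/\log p\rfloor}\prod_{n/N<p\le Nn}p^{\lfloor\Sigma/p\rfloor}.
$$
By the prime number theorem,
$$
\sum_{p\le n/N}\log T=\frac nN+o(n)
\qquad\text{and}\qquad
\sum_{n/N<p\le Nn}\frac{\log p}p=2\log N+o(1),
$$
so that
\begin{equation}
\log Q\le dmN(1+\log N)n^2+o(n^2).
\label{den}
\end{equation}

Let $K\subset\C$ be the field generated over $\Q(i)$ by the coefficients of $P$. For a place $\nu$ of $K$, let $|\cdot|_\nu$ extend the usual or $p$-adic absolute value of $\Q$, and let $\|P\|_\nu$ be the largest absolute value of a coefficient. At the finite places, $|Q\Delta|_\nu\le\|P\|_\nu^{mT}$. At the infinite places, Hadamard's inequality gives
$$
|Q\Delta|_\nu\le Q\,e^{O(n\log n)}\|P\|_\nu^{mT}.
$$
We apply the product formula to the nonzero number $Q\Delta$, with the weights $[K_\nu:\Q_\nu]/[K:\Q]$ that define $h(P)$. The place given by the inclusion $K\subset\C$ has weight $1/[K:\Q(i)]\ge1/\kappa$. Using the above bounds at all the other places, we obtain
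\begin{equation}
\log\frac{|\Delta|}{\|P\|^{mT}}\ge-\kappa\bigl(\log Q+mT\,h(P)\bigr)-O(n\log n).
\label{lower}
\end{equation}

\section{The small value estimate}
\label{sec:end}

Combine \eqref{upper}, \eqref{den} and \eqref{lower}, and divide by $mn$. For every large $n$ satisfying \eqref{small}, this gives
$$
(1-2\delta)R\lambda n\le\kappa dN(1+\log N)n+\kappa N\,h(P)+o(n).
$$
By \eqref{par2}, the first term on the right is at most $\frac12\delta R\lambda n$. So is the last one when $n\ge n_0$, where $n_0$ is effective and independent of $P$. Thus $(1-3\delta)R\lambda n\le\kappa N\,h(P)$. Furthermore, \eqref{par1} and $\delta\le\frac18$ imply
$$
\frac N{1-3\delta}\le\frac{1+2\delta}{1-3\delta}\,d\le(1+8\delta)d=(1+\eps)d.
$$
We conclude that
$$
\lambda n\le(1+\eps)\frac{\kappa d}R\,h(P)
\qquad\text{whenever } n\ge n_0 \text{ and } \eta\le e^{-\lambda n}.
$$
In particular, $\eta\ne0$. If $\log(1/\eta)<\lambda n_0$, then \eqref{goal} is trivial. Otherwise it follows on taking $n=\lfloor\lambda^{-1}\log(1/\eta)\rfloor$. This proves \eqref{main}, and \eqref{mainZ} follows because $h(P)\le\log\|P\|$ for $P\in\Z[x]$.

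To see that the exponent is sharp, take any set of $R\le d$ complex numbers that is stable under complex conjugation. The values of $P\in\mathbb R[x]$ on this set are described by $R$ real linear forms in the $d+1$ coefficients. For each large $H$, the box principle gives a nonzero $P\in\Z[x]$ of degree at most $d$ with
\begin{equation}
\|P\|\le H\qquad\text{and}\qquad \max_\xi|P(\xi)|=O\bigl(H^{1-(d+1)/R}\bigr).
\label{box}
\end{equation}
This rules out \eqref{mainZ} with any number below $(d+1)/R$ in place of $(1+\eps)d/R$.

\section{Concrete examples for $\zeta(4)$ and other even zeta values}
\label{sec:ex}

We return to progressions with difference $\pi$. To prove \eqref{z4}, take
$$
\Xi=\{(a+bi)\pi:a,b\in\Z,\ |a|,|b|\le r\}
\qquad\text{and}\qquad P(x)=90^nx\,A(x^4/90).
$$
Here $R=(2r+1)^2=4(r^2+r)+1$, $B=2r+1$ and $d=4n+1$. The assumptions on $r$ and $n$ force $n>10^5$, so that $d\log d\le8n\log n$. As $R^2/B>8r^3$, condition \eqref{hyp} holds with $\kappa=1$.

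The polynomial $P$ vanishes at $0$. Every other point of $\Xi$ is a power of $i$ times $(a+bi)\pi$ with $1\le a\le r$ and $0\le b\le r$. Since $\zeta(4)=\pi^4/90$ and $d/R\le n/(r^2+r)$, inequality \eqref{z4} follows from \eqref{mainZ}. The $r^2+r$ arguments in \eqref{z4} are distinct and form a set stable under complex conjugation, so \eqref{box} gives the matching upper bound.

The same works for any nonzero rational multiple $\alpha$ of $\pi^k$, and thus for $\alpha=\zeta(k)$ with $k$ even. Let $\Gamma_r$ be the set of elements of $\Z[e^{2\pi i/k}]$ all of whose conjugates have modulus at most $r$, and let $\varphi=\varphi(k)$ be Euler's function. Counting lattice points gives $|\Gamma_r|=c_kr^\varphi+O_k(r^{\varphi-1})$ with $c_k>0$. Because $1+\Gamma_{r-1}\subset\Gamma_r$, the set $\Xi=\pi\Gamma_r$ has $B=O_k(r^{\varphi-1})$. The nonzero elements of $\Gamma_r$ have exactly $\rho=(|\Gamma_r|-1)/k$ distinct $k$-th powers. Apply \eqref{mainZ} to a fixed integer multiple of $x\,A(\alpha\pi^{-k}x^k)$. For every nonzero $A\in\Z[x]$ of degree at most $n$, where $n\ge2$, we get
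$$
\max_{0\ne\gamma\in\Gamma_r}|A(\gamma^k\alpha)|\ge c\,\|A\|^{1-(1+\eps)n/\rho}
\quad\text{if}\quad
C_k(\eps^{-5}n\log n)^{\varphi/(\varphi+1)}\le\rho\le n.
$$
Here $C_k$ depends only on $k$, and $c>0$ is effective and independent of $A$. Again \eqref{box} shows that the exponent is asymptotically optimal.

All the even zeta values can also be treated together. For integers $a_0,\dots,a_n$, not all zero, take $\Xi=\{j\pi:|j|\le r\}$ and clear the denominators in $a_0x+\sum_{l=1}^na_l\zeta(2l)\pi^{-2l}x^{2l+1}$. If $2\le r\le n$ and $r^2\ge2\cdot10^5\eps^{-5}n\log n$, then \eqref{hyp} holds with $R=2r+1$, $B=\kappa=1$ and $d=2n+1$. The result is
$$
\max_{1\le j\le r}\biggl|a_0+\sum_{l=1}^na_l\,j^{2l}\zeta(2l)\biggr|
\ge c(n,\eps)\Bigl(\max_l|a_l|\Bigr)^{1-(1+\eps)n/r},
$$
to be compared with the exponent $1-(n+1)/r$ from the box principle.

Lastly, we explain the link with Fel'dman's theorem. Let $\theta$ be algebraic of degree at most $D\ge2$, with $|\pi-\theta|\le1$. Choose the least integer $R\ge2$ with $R\ge2\cdot10^5D\log R$, so that $R\le CD\log D$ for an absolute constant $C$. Apply \eqref{main} to
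$$
P(x)=\prod_{j=1}^R(x-j\theta),\qquad \Xi=\{\pi,2\pi,\dots,R\pi\},
$$
with $\eps=B=1$, $d=R$ and $\kappa=D$. We have $\|P\|\ge1$, $h(P)\le R\,h(\theta)+O_D(1)$ and $P(j\pi)=O_D(|\pi-\theta|)$. Therefore
$$
|\pi-\theta|\ge c(D)\exp\bigl(-2CD^2(\log D)\,h(\theta)\bigr),
$$
which is the dependence on the height found in \cite{Fe}. The factor $\log D$ comes from the denominators \eqref{den}. In \eqref{main} these denominators affect only the number of points required, and no longer the exponent.

\end{document}
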